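\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\DD}{\mathbb D}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cof}{\operatorname{cof}}

\title{Relaxed area of gradient graphs:\\
Monge--Amp\`ere functions need not be strongly approximable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function is strongly approximable if it is a limit of smooth functions whose gradient graphs have locally bounded area. Such a function is Monge--Amp\`ere in the sense of Fu and Jerrard: the graph of its gradient can be completed to a Lagrangian integral cycle. We show that the converse is false. In every dimension $n\ge4$ we construct a Lipschitz Monge--Amp\`ere function that is strongly approximable on no open set, although its gradient is approximable in area by smooth maps. The proof combines a dipole construction along singular segments with a count of critical points. We also show that approximability by piecewise affine functions with bounded mass does not imply strong approximability. Dimensions two and three remain open.
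\end{abstract}

\noindent{\bf AMS (MOS) 2020 subject classification:} 49J45, 49Q15, 53C65, 58E05.

\section*{Introduction}

This paper is about the relaxed area of graphs of gradients. We answer in the negative the question whether every Monge--Amp\`ere function is a limit of smooth functions whose Hessian minors stay locally bounded in $L^1$.

Let $U\subset\R^n$ be open. The graph of a smooth map $u:U\to\R^n$ has area
\[
\A(u,U):=\int_U|\M(\nabla u)|\,dz,
\]
where $\M(A)$ lists the minors of all orders of the matrix $A$, the minor of order zero being $1$. Relaxation within the class of gradients gives the functional
\[
\overline\A_\nabla(f,U):=\inf\Bigl\{\liminf_{h\to\infty}\A(\nabla F_h,U)\;\Big|\;F_h\in C^2(U),\ F_h\to f\text{ in }L^1_\loc(U)\Bigr\}.
\]
The local form of its finiteness has a name: $f$ is \emph{strongly approximable} in $U$ if there are $F_h\in C^2(U)$ converging to $f$ in $L^1_\loc(U)$ with $\sup_h\A(\nabla F_h,V)<\infty$ for every $V\Subset U$.

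Fu \cite{Fu89} called $f$ a \emph{Monge--Amp\`ere function} if the graph of $\nabla f$ can be completed to a Lagrangian integral cycle $\DD(f)$ in $U\times\R^n$. The definition, and its extension by Jerrard \cite{Je08,Je10}, are recalled in Section~\ref{Sec:not}. The theory rests on the following result.

\begin{theorem}[Fu \cite{Fu89}]\label{TFu}
The current $\DD(f)$ is uniquely determined by $f$. Moreover, let $f_h$ be Monge--Amp\`ere functions converging locally uniformly to $f$. Assume that the currents $\DD(f_h)$ are supported in $U\times\{|\xi|\le L\}$ for a fixed $L$, and have locally equibounded masses. Then $f$ is Monge--Amp\`ere and $\DD(f_h)\rightharpoonup\DD(f)$.
\end{theorem}

By the same compactness argument, every strongly approximable function is Monge--Amp\`ere in Jerrard's sense. This is the standard way of producing examples. It applies to convex functions, to $W^{2,n}$ functions and, by a theorem of Pokorn\'y and Rataj \cite{PR}, to differences of convex functions. The last case underlies the kinematic formulas of \cite{FPR}. Strong approximability is also the hypothesis in Fu's extension of Alexandrov's theorem on second derivatives \cite{Fu11}. This raises a basic question of the theory, for which we refer to \cite{Fu11,FS} and to the survey \cite{Fu17}:
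\begin{center}
\emph{Is every Monge--Amp\`ere function strongly approximable?}
\end{center}
To our knowledge, it has remained open in every dimension $n\ge2$.

Without the gradient constraint, much more is known. The $L^1$-relaxed area is nonlocal \cite{ADM}, and it may exceed the least mass of a Cartesian current enclosing the graph \cite{GMS93,BES}. Those examples are not gradients, and their obstruction is two-dimensional; compare \cite{Mu01}. For the strict $BV$-convergence, instead, Carano and Mucci \cite{CM} proved that the relaxed area of a map in $W^{1,1}(B^n,\Sph^1)$ is exactly the mass of a uniquely determined current. See \cite{MS} for recent extensions to other integrands. In view of the uniqueness in Theorem~\ref{TFu}, one might expect gradients to behave in the same way. Our Main Result shows that they do not.

\begin{theorem}\label{MainResult}
Let $n\ge4$, and let $m$ be the largest odd integer smaller than $n$. There exists a Lipschitz function $f:\R^n\to\R$, belonging to $W^{2,q}_\loc(\R^n)$ for every $1\le q<m$, with the following properties.
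\begin{enumerate}
\item[(i)] The minors of $D^2f$ are locally summable, and there are smooth maps $u_h:\R^n\to\R^n$ with $u_h\to\nabla f$ and $\M(\nabla u_h)\to\M(D^2f)$ in $L^1_\loc$. The function $f$ is Monge--Amp\`ere, and $\DD(f)$ is the current carried by the graph of $\nabla f$.
\item[(ii)] If $U$ is a nonempty open set and $F_h\in C^2(U)$ converge to $f$ in $L^1_\loc(U)$, then some principal minor of $D^2F_h$ is unbounded in $L^1_\loc(U)$. In particular, $f$ is not strongly approximable in $U$, and $\overline\A_\nabla(f,U)=\infty$.
\end{enumerate}
\end{theorem}

Thus $\DD(f)$ has no vertical part, and the relaxed area of $\nabla f$ in the strict $BV$-convergence is finite on every ball. The infinite energy gap is due only to the gradient constraint.

One may also approximate by piecewise affine functions, with bounded mass of the associated currents. In the plane, smooth and piecewise affine approximations are compared in \cite{BK,FS}. In higher dimension the two notions differ.

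\begin{theorem}\label{TPL}
Let $n\ge4$. There exists a Lipschitz function $f$ on $\R^n$ that is not strongly approximable in any neighborhood of the origin, and is the uniform limit of piecewise affine functions $f_j$ with equibounded gradients and with locally equibounded masses of $\DD(f_j)$.
\end{theorem}

The proof of (i) relies on the dipole construction in the form used in \cite{CM}. There the graph is filled, over each piece of the singular set, by a rescaled core. As the core shrinks, all minors of order lower than the codimension disappear. What remains is the size of the singular set times the volume swept by the core.

We apply this to singular segments in $\R^{m+1}$ whose transversal profile is an odd function. Since $m$ is odd, there is a core that sweeps no volume, and this gives (i). However, no gradient can do the same, because the profile has critical points whose indices cancel but which cannot be removed. Moreover, the relevant size of a segment is its length in $\R^n\times\R^n$. We make this length large by letting the function oscillate along the segment, and it stays large when the whole picture is shrunk. This gives (ii).

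Some other ingredients are classical. Counting critical points on average over linear functions goes back to Chern and Lashof \cite{CL}. The cancellation of indices at a singular point is familiar from the curvature theory of polyhedra \cite{Ba,Ku}. The superposition of concentrated copies of a model is used in \cite{CM}, and in a general form in \cite{MVS}.

In Section~\ref{Sec:not} we fix the notation and prove two lemmas on critical points. Section~\ref{Sec:example} describes the model function. In Section~\ref{Sec:main} we state the energy lower bound and the approximation theorem, and deduce the Main Result. Their proofs, and that of Theorem~\ref{TPL}, are given in Section~\ref{Sec:proofs}. Section~\ref{Sec:final} lists what remains open.

\section{Notation and preliminary results}\label{Sec:not}

Points of $U\times\R^n$ are written $(z,\xi)$. Cubes are closed and have sides parallel to the axes. The letter $C$ denotes constants that may change from line to line.

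\subsection{Minors and graph currents}
Let $M_k(A)$ be the vector of the $k\times k$ minors of an $n\times n$ matrix $A$. A minor of $A+B$ is a signed sum of products of a minor of $A$ and a minor of $B$. Hence
\begin{equation}\label{rank}
|\M(A+B)|\le C(1+|A|)^s(1+|B|)^n\qquad\text{if }\operatorname{rank}A\le s,
\end{equation}
and, for all $A$ and $B$,
\begin{equation}\label{expand}
|\M(A+B)-\M(B)|\le|\det A|+C(1+|B|)^n\sum_{k=1}^{n-1}|M_k(A)|.
\end{equation}

Let $u\in W^{1,1}_\loc(U,\R^n)$ have locally summable minors. Its graph carries the locally integer rectifiable current
\[
G_u(\omega):=\int_U(\mathrm{Id}\bowtie u)^\#\omega,\qquad(\mathrm{Id}\bowtie u)(z):=(z,u(z)),
\]
whose mass over an open set $V\subset U$ is $\A(u,V)$; see \cite[Sec.~3.2.1]{GMS}.

We say that $u_h\to u$ \emph{in area} if $u_h\to u$ and $\M(\nabla u_h)\to\M(\nabla u)$ in $L^1_\loc$. In that case $G_{u_h}\rightharpoonup G_u$. A map is \emph{approximable in area} if it is a limit in area of smooth maps. Lipschitz maps on $\R^n$ are approximable in area, by convolution. By a diagonal argument, so is any limit in area of maps that are approximable in area.

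\subsection{Monge--Amp\`ere functions}
A function $f\in W^{1,1}_\loc(U)$ is \emph{Monge--Amp\`ere} if there is a locally integer rectifiable $n$-current $T=:\DD(f)$ in $U\times\R^n$ such that:
\begin{enumerate}
\item[(a)] $\partial T=0$;
\item[(b)] $T$ vanishes on all multiples of the form $\sum_idz_i\wedge d\xi_i$;
\item[(c)] $T(\varphi\,dz_1\wedge\dots\wedge dz_n)=\int_U\varphi(z,\nabla f(z))\,dz$ for all $\varphi\in C_c^\infty(U\times\R^n)$;
\item[(d)] the support of $T$ is bounded over each compact subset of $U$.
\end{enumerate}
Jerrard's version replaces (d) by finiteness of the mass over compact sets. Our examples satisfy both conditions.

\begin{lemma}\label{LMA}
If $f\in W^{2,1}_\loc(U)$ is Lipschitz and $\nabla f$ is approximable in area, then $f$ is Monge--Amp\`ere and $\DD(f)=G_{\nabla f}$.
\end{lemma}
\begin{proof}
The current $G_{\nabla f}$ is a weak limit of smooth graphs, which gives (a). Condition (b) is the symmetry of $D^2f$. Conditions (c) and (d) are immediate.
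\end{proof}

\subsection{Critical points on a cube}
Let $Q$ be a cube and $F\in C^2(Q)$. The cube is the disjoint union of its open faces of dimensions $0,\dots,n$. We call $z$ a \emph{critical point of $F$ on $Q$} if it is critical for the restriction of $F$ to the open face containing $z$. In particular, all vertices are critical. We set
\[
\N(F,Q):=2^n+\sum_{\dim\sigma\ge1}\int_\sigma|\det D^2(F|_\sigma)|\,d\mathcal H^{\dim\sigma},
\]
where $\sigma$ runs over the faces of $Q$, including its interior. Each integrand is the modulus of a principal minor of $D^2F$.

\begin{lemma}\label{Lcount}
Let $\nu(p)$ be the number of critical points of $F(z)-p\cdot z$ on $Q$. Then $\int_P\nu(p)\,dp\le\N(F,Q)$ for every cube $P\subset\R^n$ of side one.
\end{lemma}
\begin{proof}
Let $p_\sigma$ be the component of $p$ parallel to a face $\sigma$ of positive dimension. The critical points in $\sigma$ are the solutions of $\nabla(F|_\sigma)=p_\sigma$. By the area formula, their number has integral $\int_\sigma|\det D^2(F|_\sigma)|$ with respect to $p_\sigma$. The remaining components of $p$ range over a set of measure one. The vertices contribute $2^n$.
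\end{proof}

The next lemma is a version of the linking theorem \cite{Ra}.

\begin{lemma}\label{Llink}
Let $H\in C^2(Q)$, let $D\subset Q$ be a topological $2$-disk, and let $W\subset Q$ be a closed set such that the loop $\partial D$ lies in $\R^n\setminus W$ and is not contractible there. Assume that, for some $\alpha<\beta$,
\[
H\le\alpha\ \text{ on }\partial D,\qquad H>\alpha\ \text{ on }W,\qquad H\le\beta\ \text{ on }D.
\]
Then $H$ has a critical point on $Q$ with value in $[\alpha,\beta]$.
\end{lemma}
\begin{proof}
Write $Q=\prod_i[a_i,b_i]$ and set $V_i:=-(z_i-a_i)(b_i-z_i)\,\partial_iH$. The field $V$ is of class $C^1$ and is tangent to every face, so its flow $\Psi_s$ preserves $Q$. Moreover $\nabla H\cdot V\le0$, with equality exactly at the critical points on $Q$.

If the conclusion fails, then $\nabla H\cdot V\le-\kappa<0$ on the compact set $\{\alpha\le H\le\beta\}$. For $s=(\beta-\alpha)/\kappa$, the disk $\Psi_s(D)$ then lies in $\{H\le\alpha\}$. The loop $\partial D$ is homotopic to $\Psi_s(\partial D)$ within the same set. Hence $\partial D$ is contractible in $\{H\le\alpha\}$, which does not meet $W$. This is a contradiction.
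\end{proof}

\section{Examples}\label{Sec:example}

From now on, unless otherwise stated, $m\ge3$ is odd, $n=m+1$, and $z=(x,y)\in\R\times\R^m$.

\subsection{A model example}
Let $\vartheta\in[0,\pi]$ be the angle between $y$ and the first coordinate vector $e_1$ of $\R^m$. We define $g(0):=0$ and
\[
g(y):=|y|\cos3\vartheta=\frac{4y_1^3}{|y|^2}-3y_1,\qquad\Phi(x,y):=g(y)+\cos x.
\]
The function $g$ is odd, positively $1$-homogeneous, and smooth away from the origin. Its gradient is even and $0$-homogeneous, so that $D^2g(y)\,y=0$. Therefore
\begin{equation}\label{D2g}
|\nabla g|\le C,\qquad|D^2g(y)|\le\frac C{|y|},\qquad\operatorname{rank}D^2g\le m-1.
\end{equation}

The set $\{g<0\}$ has two components, separated by the cone $\{\vartheta=2\pi/3\}$. This produces a linking in each period of $\Phi$. Set
\[
\mathcal B:=\{|x|\le2\pi,\ |y|\le2\}.
\]

\begin{lemma}\label{Lmodel}
There are a topological $2$-disk $D\subset\mathcal B$ and a compact set $W\subset\mathcal B$ such that $\partial D$ is not contractible in $\R^n\setminus W$, and
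\[
\Phi\le-1\ \text{ on }\partial D,\qquad\Phi\ge1\ \text{ on }W,\qquad\Phi\le1\ \text{ on }D.
\]
\end{lemma}
\begin{proof}
Let $e_+$ be a unit vector with $\vartheta=\pi/3$, and let $e_-:=-e_1$. Let $I$ be the union of the segments from $0$ to $2e_+$ and from $0$ to $2e_-$. Then $g(y)=-|y|$ on $I$. Put $D:=[-\pi,\pi]\times I$. Clearly $\Phi\le1$ on $D$. On $\partial D$ we have $|x|=\pi$ or $|y|=2$, and in both cases $\Phi\le-1$.

Next, set
\[
\sigma(y):=y_1+\tfrac12|y|,\qquad\tau(x,y):=\max\{|x-\pi|-\pi,\ |y|-2\},
\]
and $W:=\{\sigma=\tau=0\}$. Where $\sigma=0$ we have $g(y)=|y|$. Where $\tau=0$ we have $x\in\{0,2\pi\}$ or $|y|=2$. Hence $\Phi\ge1$ on $W$.

On $\partial D$, the function $\sigma$ vanishes only at the points $(\pm\pi,0)$. It is positive on one of the two arcs joining them and negative on the other. Since $\tau(\pi,0)<0<\tau(-\pi,0)$, the map $(\sigma,\tau):\R^n\setminus W\to\R^2\setminus\{0\}$ has winding number $\pm1$ along $\partial D$.
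\end{proof}

\subsection{Many oscillations with bounded determinant}
Fix $\chi\in C_c^\infty((-2,2))$ with $\chi=1$ on $[-1,1]$, and let $\psi(z):=\chi(x)\chi(|y|)$. For an integer $K\ge1$ we set
\[
\e:=\frac1{100K},\qquad S_K:=\{-2\pi\le x\le14\pi K,\ |y|\le2\},
\]
and
\[
\phi_K(z):=\psi(z)\,g(y)+\psi(2z)\,\e\cos(x/\e).
\]
The function $\phi_K$ is supported in the ball of radius $3$ and is smooth outside the segment $[-2,2]\times\{0\}$. Since $\e S_K\subset\{|x|\le1/2,\ |y|\le1/2\}$, we have
\begin{equation}\label{phiPhi}
\phi_K(\e z)=\e\,\Phi(z)\qquad\text{for }z\in S_K.
\end{equation}
It is essential that the oscillation is cut off in the region where $\psi g$ is still homogeneous. This is what makes the next bound independent of $K$.

\begin{lemma}\label{Lblock}
The function $\phi_K$ belongs to $W^{2,q}(\R^n)$ for every $1\le q<m$, and $M_k(D^2\phi_K)\in L^1(\R^n)$ for $k=1,\dots,n$. There is a constant $C_0$, independent of $K$, such that
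\[
\|\phi_K\|_\infty+\|\nabla\phi_K\|_\infty+\int_{\R^n}|\det D^2\phi_K|\,dz\le C_0.
\]
\end{lemma}
\begin{proof}
The bounds on $\phi_K$ and $\nabla\phi_K$ are clear. We have $D^2\phi_K=\psi D^2g+B$ with $|B|\le C/\e$. By \eqref{D2g} and \eqref{rank}, on the support of $\phi_K$ the Hessian is bounded by $C_K|y|^{-1}$, and all its minors by $C_K|y|^{1-m}$. Since $y\in\R^m$, the summability statements follow.

It remains to show that $|\det D^2\phi_K|\le C|y|^{1-m}$ with $C$ independent of $K$. Outside $R:=\{|x|\le1,\ |y|\le1\}$ this follows from the previous bound, because there $\phi_K=\psi g$ does not depend on $K$. In $R$ we have $\psi=1$, so
\[
D^2\phi_K=\begin{pmatrix}b&v^T\\ v&A\end{pmatrix},\qquad|b|\le\frac C\e,\quad|v|\le C,\quad|A-D^2g|\le C\e.
\]
As $\det D^2g=0$, expanding the determinant gives $|\det A|\le C\e|y|^{1-m}$. Also $|\cof A|\le C|y|^{1-m}$. Therefore
\[
|\det D^2\phi_K|=|b\det A-v\cdot(\cof A)v|\le C|y|^{1-m}.\qedhere
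\]
\end{proof}

\section{The counterexample}\label{Sec:main}

We first state the results on which Theorem~\ref{MainResult} depends. Propositions~\ref{Plbd} and~\ref{Punif} and Theorem~\ref{Tappr} are proved in the next section.

\subsection{Energy lower bound}
\begin{definition}
Let $K\ge1$ be an integer and $0<t\le1$. A continuous function $f$ has a \emph{$(K,t)$-string} in a cube $Q$ if there are a point $z_0$, a number $\lambda>0$ and an affine function $\ell$ such that $z_0+\lambda S_K\subset Q$ and
\begin{equation}\label{string}
\max_{z\in S_K}\Bigl|\frac{(f-\ell)(z_0+\lambda z)}{t\lambda}-\Phi(z)\Bigr|<\frac12.
\end{equation}
\end{definition}

This property is stable under uniformly small perturbations of $f$. The following bound does not depend on the scale $\lambda$.

\begin{proposition}\label{Plbd}
There is $c=c(n)>0$ such that $\N(F,Q)\ge c\,K\,t^n$ whenever $F\in C^2(Q)$ has a $(K,t)$-string in $Q$.
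\end{proposition}

Strong approximations are only required to converge in $L^1_\loc$. The bounds on the minors improve this.

\begin{proposition}\label{Punif}
Let $U$ be an open subset of $\R^d$, $d\ge1$, and let $F_h\in C^2(U)$ converge in $L^1_\loc(U)$ to a continuous function $f$. If all principal minors of $D^2F_h$ are bounded in $L^1_\loc(U)$, then $F_h\to f$ locally uniformly.
\end{proposition}

Together they give our criterion.

\begin{theorem}\label{Tcrit}
Let $f$ be continuous in $U$ and let $Q'\subset U$ be a cube. Assume that $f$ has $(K_j,t_j)$-strings in $Q'$ for a sequence with $K_jt_j^n\to\infty$. Then no sequence $F_h\in C^2(U)$ converging to $f$ in $L^1_\loc(U)$ has all principal minors of $D^2F_h$ bounded in $L^1_\loc(U)$.
\end{theorem}
\begin{proof}
Suppose that $F_h$ is such a sequence. Choose a cube $Q$ and $\rho>0$ such that $Q'\subset Q+a\subset U$ for all $|a|\le\rho$. By Fubini's theorem,
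\[
\sup_h\int_{|a|\le\rho}\N(F_h,Q+a)\,da<\infty.
\]
By Fatou's lemma, $\Lambda:=\liminf_h\N(F_h,Q+a)$ is finite for some $a$.

Fix $j$. By Proposition~\ref{Punif}, for all large $h$ the function $F_h$ has a $(K_j,t_j)$-string in $Q+a$. Proposition~\ref{Plbd} gives $\Lambda\ge cK_jt_j^n$. Letting $j\to\infty$ we reach a contradiction.
\end{proof}

\subsection{The approximation theorem}
If the approximating maps need not be gradients, the singular segments can be removed at no cost.

\begin{theorem}\label{Tappr}
Let $f:\R^n\to\R$ have compact support, and let $f$ be smooth outside finitely many pairwise disjoint compact segments $\Sigma_i=I_i\times\{y^i\}$. Assume that in a neighborhood of each $\Sigma_i$
\[
f(x,y)=F_i(x,y)+b_i(x)\,g(y-y^i),
\]
where $F_i$ is smooth and $b_i\in C^\infty(\R)$ is supported in $I_i$. Then $\nabla f$ is approximable in area.
\end{theorem}

\subsection{Proof of the Main Result}
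\begin{proof}[Proof of Theorem~\ref{MainResult}]
We first let $n=m+1$ be even. Let $(U_j)_{j\ge1}$ be a sequence of open balls in which every ball with rational center and radius occurs infinitely often. Set
\[
t_j:=2^{-j},\qquad K_j:=j\,2^{nj},\qquad\e_j:=\frac1{100K_j},\qquad q_j:=m-\frac1j.
\]
Thus $\sum_jt_j<\infty$, while $K_jt_j^n=j$.

\medskip\noindent\emph{Step 1: construction.}
We define $f_0:=0$ and $f_j:=f_{j-1}+w_j$, where
\[
w_j(z):=t_jr_j\,\phi_{K_j}\Bigl(\frac{z-z_j}{r_j}\Bigr).
\]
The function $w_j$ is smooth outside $\Sigma_j:=z_j+[-2r_j,2r_j]\times\{0\}$. We write $\lambda_j:=r_j\e_j$.

Suppose that $f_{j-1}$ has been defined. Choose $z_j$ as the center of a closed ball $B_j\subset U_j\setminus\bigcup_{i<j}\Sigma_i$ of measure at most one. Then $f_{j-1}$ is smooth near $B_j$. Let $\ell_j$ be its first order Taylor polynomial at $z_j$. We choose $r_j\in(0,1)$ so small that $w_j$ is supported in the interior of $B_j$ and
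\begin{align}
&\|D^2w_j\|_{L^{q_j}}\le2^{-j},\label{c1}\\
&\|\M(D^2f_j)-\M(D^2f_{j-1})\|_{L^1}\le C_0t_j^n+2^{-j},\label{c2}\\
&|f_{j-1}-\ell_j|\le\tfrac18t_j\lambda_j\quad\text{on }z_j+\lambda_jS_{K_j},\label{c3}\\
&\|w_j\|_\infty\le\tfrac18\,2^{-j}\,t_i\lambda_i\quad\text{for all }i<j.\label{c4}
\end{align}
Let us check that this is possible. Condition \eqref{c1} holds for small $r_j$ because its left-hand side is a constant times $r_j^{n/q_j-1}$, and $q_j<n$. For \eqref{c2}, a change of variables gives
\[
\int|M_k(D^2w_j)|\,dz=t_j^k\,r_j^{n-k}\int|M_k(D^2\phi_{K_j})|\,dz.
\]
By Lemma~\ref{Lblock}, this tends to zero with $r_j$ if $1\le k<n$, and is at most $C_0t_j^n$ if $k=n$. Since $D^2f_{j-1}$ is bounded on $B_j$, we obtain \eqref{c2} from \eqref{expand}. In \eqref{c3}, the left-hand side is $O(r_j^2)$ and the right-hand side is a positive multiple of $r_j$. Finally, $\|w_j\|_\infty\le C_0r_j$ gives \eqref{c4}.

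Since $\|w_j\|_{W^{1,\infty}}\le C_0t_j$, the functions $f_j$ converge in $W^{1,\infty}(\R^n)$ to a Lipschitz function $f$. By \eqref{c1} and H\"older's inequality on $B_j$, they also converge in $W^{2,q}(\R^n)$ for every $q<m$.

\medskip\noindent\emph{Step 2: proof of (i).}
By \eqref{c2}, the sequence $\M(D^2f_j)$ is Cauchy in $L^1_\loc$. Its limit is $\M(D^2f)$, because $D^2f_j\to D^2f$ in measure. Thus $\nabla f_j\to\nabla f$ in area.

The segments $\Sigma_i$ are pairwise disjoint, and each $w_l$ with $l\ne i$ is smooth near $\Sigma_i$. Writing $z_i=(x^i,y^i)$, near $\Sigma_i$ the function $w_i$ is the sum of a smooth function and of
\[
t_i\,\chi\Bigl(\frac{x-x^i}{r_i}\Bigr)\,g(y-y^i).
\]
Hence Theorem~\ref{Tappr} applies to each $f_j$. It follows that $\nabla f$ is approximable in area, and Lemma~\ref{LMA} completes the proof of (i).

\medskip\noindent\emph{Step 3: proof of (ii).}
By \eqref{phiPhi}, we have $w_j(z_j+\lambda_jz)=t_j\lambda_j\Phi(z)$ for $z\in S_{K_j}$. By \eqref{c3} and \eqref{c4},
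\[
|f-\ell_j-w_j|\le|f_{j-1}-\ell_j|+\sum_{l>j}\|w_l\|_\infty\le\tfrac14t_j\lambda_j\qquad\text{on }z_j+\lambda_jS_{K_j}.
\]
So $f$ has a $(K_j,t_j)$-string in every cube containing $U_j$. A given cube $Q'\subset U$ contains $U_j$ for infinitely many $j$, and $K_jt_j^n=j$. Thus (ii) follows from Theorem~\ref{Tcrit}.

\medskip\noindent\emph{Step 4: odd dimensions.}
If $n=m+2$, let $f$ be the function just constructed on $\R^{m+1}$, and put $\tilde f(z,s):=f(z)$. The maps $(u_h(z),0)$ converge to $\nabla\tilde f$ in area, so (i) holds.

Suppose that $F_h\to\tilde f$ violates (ii) on some open set. After shrinking it, we may assume that this set is a product $U'\times J$, and that the convergence and the bounds hold in $L^1(U'\times J)$. Pass to a subsequence with $\sum_h\|F_h-\tilde f\|_{L^1}<\infty$. By Fubini's theorem and Fatou's lemma, for a.e.\ $s\in J$ a further subsequence of $F_h(\cdot,s)$ converges to $f$ in $L^1(U')$, with principal minors bounded in $L^1(U')$. This contradicts Step~3.
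\end{proof}

\section{Proofs}\label{Sec:proofs}

\subsection{Energy lower bound}
\begin{proof}[Proof of Proposition~\ref{Plbd}]
Let $z_0$, $\lambda$, $\ell$ be as in \eqref{string}. The set
\[
E:=\{\eta=(\eta_0,\eta')\in\R\times\R^m\;:\;|\eta|\le\tfrac1{14},\ \eta_0\ge\tfrac1{20}\}
\]
has positive measure. Fix $\eta\in E$. On the cube $\widehat Q:=(Q-z_0)/\lambda$, which contains $S_K$, consider
\[
H(z):=\frac{(F-\ell)(z_0+\lambda z)}{t\lambda}-\eta\cdot z.
\]
Its critical points on $\widehat Q$ correspond to those of $F(z)-p\cdot z$ on $Q$, where $p=\nabla\ell+t\eta$.

For $i=0,\dots,K-1$, set $a_i:=(14\pi i,0)$ and $c_i:=-14\pi i\,\eta_0$. Then $\mathcal B+a_i\subset S_K$. The function $\Phi$ is $2\pi$-periodic in $x$, and $|z|\le7$ on $\mathcal B$. Therefore \eqref{string} gives
\[
|H(z+a_i)-c_i-\Phi(z)|<\tfrac12+|\eta\cdot z|\le1\qquad\text{for }z\in\mathcal B.
\]
With $D$ and $W$ from Lemma~\ref{Lmodel}, we obtain
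\[
H<c_i\ \text{ on }\partial D+a_i,\qquad H>c_i\ \text{ on }W+a_i,\qquad H<c_i+2\ \text{ on }D+a_i.
\]
By Lemma~\ref{Llink}, $H$ has a critical value in $[c_i,c_i+2]$. These $K$ intervals are pairwise disjoint, because $14\pi\eta_0\ge14\pi/20>2$.

We have shown that $\nu(p)\ge K$ for every $p\in\nabla\ell+tE$. This set lies in a cube of side one. Lemma~\ref{Lcount} then yields $\N(F,Q)\ge K\,t^n\,\mathcal L^n(E)$.
\end{proof}

\subsection{Uniform convergence}
\begin{proof}[Proof of Proposition~\ref{Punif}]
We use Alexandrov's maximum principle. If $Q\subset\R^d$ is a cube of side $r$ and $F\in C^2(Q)$, then
\begin{equation}\label{ABP}
\min_{\partial Q}F-\min_QF\le C\,r\Bigl(\int_Q|\det D^2F|\Bigr)^{1/d}.
\end{equation}
Indeed, if $|p|\operatorname{diam}Q$ is smaller than the left-hand side, then $F(z)-p\cdot z$ has an interior minimum. So $p\in\nabla F(Q)$, and \eqref{ABP} follows from the area formula. The same bound holds for $-F$.

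We argue by induction on $d$. Suppose that the conclusion fails. Then there are a compact set $Z\subset U$ and $\delta>0$ such that $\sup_Z|F_h-f|\ge\delta$ along a subsequence. Fix an open set $V$ with $Z\subset V\Subset U$, and let $\Lambda:=\sup_h\int_V|\det D^2F_h|$. Choose $r$ so small that every cube $Q$ of side $r$ meeting $Z$ lies in $V$ and satisfies
\[
\operatorname{osc}_Qf+Cr\Lambda^{1/d}\le\delta/2.
\]

Passing to a subsequence, assume that $\sum_h\|F_h-f\|_{L^1(V)}<\infty$. By Fubini's theorem and Fatou's lemma, we can choose a translate of the grid of side $r$, and a further subsequence, with the following property. On the intersection of $V$ with each of the finitely many grid hyperplanes meeting it, $F_h\to f$ in $L^1$, and the principal minors of the Hessians of the restrictions are bounded in $L^1$.

It follows that $F_h\to f$ uniformly on $\partial Q$, for every cube $Q\subset V$ of the grid. For $d=1$ this is just convergence at the grid points, and for $d>1$ it is the inductive hypothesis. Applying \eqref{ABP} to $\pm F_h$ on the grid cubes meeting $Z$, we get $\limsup_h\sup_Z|F_h-f|\le\delta/2$. This is a contradiction.
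\end{proof}

\subsection{Removal of the singular segments}
We first construct a core that sweeps no volume. The next lemma is a special case of White's results on least area mappings \cite{Wh}, and we give a direct proof.

\begin{lemma}\label{Lcore}
Let $m\ge3$ be odd, and let $\gamma:\Sph^{m-1}\to\R^m$ be Lipschitz and even. Then $\gamma$ has a Lipschitz extension $\Gamma:\overline B^m\to\R^m$ with $\det\nabla\Gamma=0$ almost everywhere.
\end{lemma}
\begin{proof}
Write $\gamma=\bar\gamma\circ\Pi$, where $\Pi:\Sph^{m-1}\to\RP^{m-1}$ is the covering map. Take a bilipschitz triangulation of $\RP^{m-1}$ in which $\RP^{m-2}$ is a subcomplex, and attach a cone over this subcomplex. We obtain a finite simplicial complex $Y$ of dimension $m-1$, homotopy equivalent to $\RP^{m-1}/\RP^{m-2}=\Sph^{m-1}$.

As a map into $Y$, the covering $\Pi$ has degree $1+(-1)^m=0$. Indeed, the two hemispheres cover the top cell of $\RP^{m-1}$ with opposite orientations. By Hopf's theorem, $\Pi$ extends continuously to a map $\overline B^m\to Y$. Since $Y$ is a Lipschitz neighborhood retract, the extension can be taken Lipschitz.

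Extend $\bar\gamma$ to a Lipschitz map $Y\to\R^m$, and let $\Gamma$ be the composition of the two extensions. Its image has finite $\mathcal H^{m-1}$-measure. By the area formula, $\det\nabla\Gamma=0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tappr}]
The construction is carried out separately near each segment. So we drop the index $i$ and assume $y^i=0$. Near $\Sigma=I\times\{0\}$ we have
\[
\nabla f=\nabla F+\bigl(b'(x)\,g(y),\ b(x)\,\nabla g(y)\bigr).
\]
Let $\Gamma$ be given by Lemma~\ref{Lcore} for the even map $\gamma=\nabla g|_{\Sph^{m-1}}$. For small $\delta>0$, let $\Sigma_\delta:=I\times\{|y|\le\delta\}$. Define $u_\delta:=\nabla f$ outside $\Sigma_\delta$, and
\[
u_\delta:=\nabla F+\bigl(b'(x)\,g(y),\ b(x)\,\Gamma(y/\delta)\bigr)\qquad\text{in }\Sigma_\delta.
\]
The two definitions agree for $|y|=\delta$, since $\nabla g$ is $0$-homogeneous. They agree at the endpoints of $I$, since $b$ vanishes there. Hence $u_\delta$ is Lipschitz.

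In $\Sigma_\delta$, the matrix $\nabla u_\delta$ is the sum of a matrix bounded independently of $\delta$ and of the block $\delta^{-1}b(x)\nabla\Gamma(y/\delta)$. This block has norm at most $C/\delta$ and rank at most $m-1$. By \eqref{rank},
\[
\int_{\Sigma_\delta}|\M(\nabla u_\delta)|\,dz\le C\,\delta^{1-m}\,\mathcal L^n(\Sigma_\delta)\le C\delta.
\]
In the same way, \eqref{D2g} and \eqref{rank} give $|\M(D^2f)|\le C|y|^{1-m}$ in $\Sigma_\delta$. So the integral of $|\M(D^2f)|$ over $\Sigma_\delta$ is also at most $C\delta$. Since the maps $u_\delta$ are equibounded, they converge to $\nabla f$ in area. Each of them is approximable in area, and therefore so is $\nabla f$.
\end{proof}

\subsection{The piecewise affine case}
We begin by describing the current of a compactly supported piecewise affine function $P$. Let $\varrho\ge0$ be a radial mollifier, and let $P_\delta:=P*\varrho_\delta$.

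The $k\times k$ minors of $D^2P_\delta$ are $O(\delta^{-k})$. They vanish outside a $C\delta$-neighborhood of the $(n-k)$-skeleton of a polyhedral decomposition adapted to $P$. Indeed, elsewhere $P$ has constant derivatives in $n-k+1$ independent directions on balls of radius $\delta$. Hence the minors are bounded in $L^1$, and by Theorem~\ref{TFu} we have $\DD(P)=\lim_\delta G_{\nabla P_\delta}$.

For a vertex $v$, let $P_v(w):=\lim_{s\downarrow0}(P(v+sw)-P(v))/s$. By scaling, the component of $\DD(P)$ along $d\xi_1\wedge\dots\wedge d\xi_n$ is the measure $\sum_v\delta_v\otimes\mu_v$, where
\[
\int\varphi\,d\mu_v=\int_{\R^n}\varphi\bigl(\nabla(P_v*\varrho)\bigr)\det D^2(P_v*\varrho)\,dw.
\]
Note that $\mu_v=0$ if $P_v$ has constant derivative in some direction.

For positive semidefinite matrices one has $|\det(A-B)|\le\det(A+B)$. Consequently, if $P_v=c_1-c_2$ with $c_1,c_2$ convex and piecewise linear, then
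\begin{equation}\label{hull}
|\mu_v|(\R^n)\le\int\det D^2\bigl((c_1+c_2)*\varrho\bigr)\le\mathcal L^n\bigl(\operatorname{conv}\nabla(c_1+c_2)\bigr).
\end{equation}
Here the last set is the convex hull of the finitely many values of the gradient.

\begin{proof}[Proof of Theorem~\ref{TPL}]
It suffices to treat $n=4$, $m=3$. Further variables can be added as in Step~4 above.

\medskip\noindent\emph{Step 1: the model.}
By interpolation on a centrally symmetric simplicial fan, choose an odd, positively $1$-homogeneous, piecewise linear function $\tilde g$ with $|\tilde g-g|\le|y|/20$. Choose a $2\pi$-periodic piecewise affine function $a:\R\to[0,2]$ with $|a(x)-1-\cos x|\le1/20$. Let $G$ be a compactly supported piecewise affine function equal to $\tilde g(y)$ for $|z|_\infty\le2$, and let
\[
\omega(z):=\min\{2,\ 4(1-|z|_\infty)^+\}.
\]
With $\e=1/(100K)$, we define
\[
P^K(z):=G(z)+\min\{\e\,a(x/\e),\ \e\,\omega(z)\}.
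\]
These functions have a common compact support and equibounded gradients. Moreover,
\begin{equation}\label{PLstring}
|\e^{-1}P^K(\e z)-1-\Phi(z)|\le\tfrac3{20}\qquad\text{for }z\in S_K.
\end{equation}

\medskip\noindent\emph{Step 2: the sum $\sum_v|\mu_v|(\R^n)$ for $P^K$ is bounded independently of $K$.}
The vertices with $|v|_\infty>1$ are those of $G$, so they contribute a fixed amount. The cube $\{|z|_\infty\le1\}$ is covered by $O(1/\e)$ slabs on which $a(x/\e)$ is affine. In each slab, $P^K$ is affine on the cells of an arrangement of boundedly many hyperplanes. So this cube contains at most $C/\e$ vertices with $\mu_v\ne0$. Let $v=(x,y)$ be one of them.

Suppose first that $y=0$. Near $v$, the function $\omega$ depends only on the first variable. Hence $P^K_v$ is the sum of $\tilde g$ and of a function of the first variable. Reflection of the last $m$ variables leaves $\nabla(P_v^K*\varrho)$ unchanged. It changes the sign of $\det D^2(P^K_v*\varrho)$, because $m$ is odd. This would force $\mu_v=-\mu_v$, so this case does not occur.

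Thus $y\ne0$. Set $e:=(0,y/|y|)$. Write $\tilde g=g_1-g_2$, with $g_1,g_2$ fixed convex, positively $1$-homogeneous, piecewise linear functions. Their tangent functions at $v$ have constant derivative in the direction $e$. The tangent functions at $v$ of $\e a(x/\e)$ and of $\e\omega$ can be written as $a_1-a_2$ and $b_1-b_2$, with convex piecewise linear terms. Here $a_1,a_2$ depend only on the first variable, $|\nabla a_i|\le C$, and $|\nabla b_i|\le C\e$. We use the identity
\[
\min\{a_1-a_2,\ b_1-b_2\}=a_1+b_1-\max\{a_2+b_1,\ a_1+b_2\}.
\]
It yields a decomposition $P_v^K=c_1-c_2$ into convex functions such that $|\nabla(c_1+c_2)|\le C$ and $\partial_e(c_1+c_2)$ stays within $C\e$ of a constant. The convex hull in \eqref{hull} then lies in a bounded part of a slab of width $C\e$. So $|\mu_v|(\R^n)\le C\e$, and the claim of this step follows.

\medskip\noindent\emph{Step 3: superposition.}
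Take $t_j$ and $K_j$ as in the proof of Theorem~\ref{MainResult}, and pairwise disjoint cubes $Q_j$, with centers $z_j$, that converge to the origin. For $r_j\in(0,1)$ small, the function
\[
w_j(z):=t_jr_j\,P^{K_j}\Bigl(\frac{z-z_j}{r_j}\Bigr)
\]
is supported in the interior of $Q_j$. The current $\DD(w_j)-\DD(0)$ is the image of $\DD(P^{K_j})-\DD(0)$ under the map $(z,\xi)\mapsto(z_j+r_jz,\,t_j\xi)$. This map multiplies the components with $k$ differentials $d\xi_i$ by $r_j^{n-k}t_j^k$. By Step~2, if $r_j$ is small enough, the mass of $\DD(w_j)-\DD(0)$ is at most $Ct_j^n+2^{-j}$.

Let $f_j:=w_1+\dots+w_j$. Since the supports are disjoint,
\[
\DD(f_j)=\DD(0)+\sum_{i\le j}\bigl(\DD(w_i)-\DD(0)\bigr),
\]
so these currents have locally equibounded masses. The functions $f_j$ have equibounded gradients and converge uniformly to a Lipschitz function $f$. By \eqref{PLstring}, $f$ has a $(K_j,t_j)$-string in $Q_j$. Every cube centered at the origin contains $Q_j$ for large $j$. By Theorem~\ref{Tcrit}, $f$ is not strongly approximable in any neighborhood of the origin.
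\end{proof}

\section{Final remarks and open questions}\label{Sec:final}

\subsection{Dimensions two and three}
Our construction needs one variable for the oscillation and at least three for the profile $g$. A planar profile cannot play the same role. Let $g$ be positively $1$-homogeneous on $\R^2$ and smooth away from the origin. For a generic slope $p$, the winding number of $\nabla g-p$ is one minus half the number of zeros of $g(y)-p\cdot y$ on the unit circle. If it vanishes, the set where this function is negative is a single arc, and the linking of Lemma~\ref{Lmodel} is lost. We do not know whether Monge--Amp\`ere functions of two or three variables are strongly approximable.

\subsection{Regularity and other approximations}
Functions in $W^{2,n}_\loc$ are strongly approximable by convolution. When $n$ is even, Theorem~\ref{MainResult} gives a counterexample in $W^{2,q}_\loc$ for every $q<n-1$. We leave open the intermediate exponents, and the case of $C^1$ functions.

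By Theorem~\ref{TPL}, piecewise affine approximations can keep cancellations that smooth ones must pay for. Our lower bound does not apply to them. It remains open whether every Monge--Amp\`ere function is a limit of piecewise affine functions whose currents have locally bounded mass.

\end{document}
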